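\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\sdim}{\operatorname{sdim}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\begin{center}
{\Large\bf Vassiliev invariants shared by genus $2$ mutants}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Genus $2$ mutation preserves the coloured Jones polynomials. We prove a converse for invariants of finite type. The rational Vassiliev invariants which agree on all genus $2$ mutants are generated by the Taylor coefficients at $q=1$ and $q=-1$ of the coloured Jones polynomials with odd-dimensional colours, together with finitely many further invariants. There are exactly $n-1$ generators in each sufficiently large degree $n$. Every invariant of degree at most $6$ agrees on genus $2$ mutants, and the first of the further generators has degree $7$.
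\end{abstract}

\section{Introduction}

A genus $2$ mutation alters a knot lying in a genus $2$ handlebody by the hyperelliptic involution of the handlebody. The operation goes back to Ruberman \cite{Ruberman}, and in this form to Cooper and Lickorish \cite{CL}. By an argument of Morton and Traczyk \cite{MT} it preserves the Jones polynomials of all satellites, or equivalently all the coloured Jones polynomials.

It is natural to ask what else is preserved. Problem 1.91(2) in Kirby's list \cite{Kirby} asked whether the coloured Jones polynomials determine a simple knot up to Conway mutation. Stoimenow and Tanaka \cite{ST} found that they do not, but their examples are genus $2$ mutants. Other quantum invariants have been tested one at a time. Genus $2$ mutation can change the Homfly polynomial \cite{DGST}, the Kauffman polynomial \cite{MR,ST} and the Links--Gould polynomial \cite{GL}, and Morton and Ryder \cite{MR} showed that it can change a Vassiliev invariant of degree $7$. For Conway mutation there is a general result: Chmutov and Lando \cite{ChL} characterised the weight systems which are preserved in terms of intersection graphs.

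In this paper we determine, up to finitely many generators, all the rational Vassiliev invariants which are preserved by genus $2$ mutation. The coloured Jones polynomials $J_m(K;q)$ supply such invariants through their expansions at $q=1$ and also, for odd $m$, at $q=-1$. Our main result, theorem \ref{main}, is that \emph{these coefficients and finitely many other invariants generate all Vassiliev invariants which agree on genus $2$ mutants}. In each large degree $n$ exactly $n-1$ generators survive, while the total number of generators grows faster than any polynomial in $n$ \cite{Dasbach}. A finite type version of the problem above follows in theorem \ref{converse}.

We also settle the degrees up to $7$. Every invariant of degree at most $6$ is a polynomial in the Jones coefficients, so the degree $7$ in \cite{MR} is the least possible. In degree $7$ there is a preserved invariant which is not such a polynomial, so the extra generators cannot be dropped. We do not find their total number.

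The proof translates mutation into a relation on Jacobi diagrams, which kills every two-coloured subdiagram with an odd number of legs. These are the diagrams used by Duzhin and Karev \cite{DK} to detect the orientation of string links. We encode legs by polynomials, as is usual for diagrams with few loops \cite{MO}, and show that for diagrams with many legs the relation forces the root systems of $sl(2)$ and $osp(1|2)$. Zel'manov's theorem on Engel Lie algebras \cite{Zelmanov} then carries the conclusion over to all large diagrams.

\section{The general setting}

Let $W$ be the standard genus $2$ handlebody, and let $\tau$ be the rotation of $W$ which restricts to the hyperelliptic involution of its boundary. An oriented curve $P\subset W$ and an embedding $\iota:W\to\mathbf{R}^3$ define \emph{genus $2$ mutants} $K=\iota(P)$ and $K'=\iota(\tau(P))$. We call a knot invariant \emph{shared} if it agrees on every such pair.

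We use the description of these pairs by pure tangles from \cite{MR}. The knot $K$ is the union of a tangle $T$ and a parallel $F^{(m_1,m_2)}$ of a framed $2$-string link $F$, where the parallel strands may have any orientations. The mutant is given by rotating $T$ through $\pi$ about the horizontal axis. After rotating the whole picture back, $K'$ is the union of $T$ and $(F^*)^{(m_1,m_2)}$, where $F^*$ is $F$ rotated about this axis, with both strings reversed. Conversely, every replacement of $F$ by $F^*$ is a genus $2$ mutation.

\subsection{Vassiliev invariants}

All Vassiliev invariants here take rational values. The following facts can be found in \cite{BN,CDM}.

A \emph{diagram} is a graph with univalent vertices, called \emph{legs}, and cyclically oriented trivalent vertices. Combinations of diagrams are taken modulo the AS and IHX relations. The \emph{degree} of a diagram is half its number of vertices, and its number of \emph{loops} is its first Betti number. Legs may be numbered or coloured. A diagram with several legs of one colour is identified with the average over all numberings of those legs. Legs of one special colour are called \emph{hairs}.

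Write $B^l_k$ for the space of connected diagrams with $l$ loops, $k\ge1$ hairs and no other legs, and put
\[\PP_n=\bigoplus_{l+k=n+1}B^l_k .\]
Averaging over all ways of attaching the hairs to a circle gives an isomorphism $\chi$ from diagrams with hairs to the space of chord diagrams modulo the $4$-term relation. It takes $\PP_n$ to the primitive elements of degree $n$. There is a similar isomorphism $\chi$ from diagrams with legs of two colours to chord diagrams on two strings.

An invariant of degree at most $n$ has a weight system, whose restriction to $\PP_n$ we call its \emph{primitive symbol}. The Vassiliev invariants form the polynomial algebra on those which are \emph{additive} under connected sum, with degree given by weighted degree. For $n\ge2$ the primitive symbol identifies the additive invariants of degree at most $n$, modulo those of lower degree, with the dual of $\PP_n$. Products of invariants of positive degree have zero primitive symbol.

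\begin{theorem}\label{additive}
The shared Vassiliev invariants form the polynomial algebra on the additive shared Vassiliev invariants.
\end{theorem}

\begin{proof}
A knot $K$ defines a point $z(K)$ in the dual of the space of additive invariants of degree at most $n$. These points are Zariski dense, and any invariant $v$ of degree at most $n$ is a polynomial function of $z(K)$. Let $D_n$ be the span of the differences $z(K)-z(K')$ for genus $2$ mutants $K,K'$.

If $K,K'$ are genus $2$ mutants then so are $K\#L$ and $K'\#L$, as we see by tying $L$ into the curve $P$. When $v$ is shared this gives $v(z(K)+z)=v(z(K')+z)$ for all $z$. A periodic polynomial is constant in the direction of its period. Hence $v$ is a polynomial in the linear functions which vanish on $D_n$, and these are the additive shared invariants of degree at most $n$.
\end{proof}

\subsection{Odd diagrams}

An \emph{odd diagram} is a connected diagram $R$ with an odd number of legs, each coloured $x$ or $y$. Let $C$ be a diagram, possibly disconnected, with the same numbers of $x$-legs and $y$-legs as $R$ and perhaps some other legs. Write $\langle R,C\rangle$ for the sum of all ways of gluing the legs of $R$ bijectively to the legs of $C$ of the same colours. Let $I$ be the span of those elements $\langle R,C\rangle$ which are connected.

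Then $I$ is an \emph{ideal}. By this we mean a family of subspaces of the spaces of connected diagrams with numbered legs, closed under renumbering, under gluing on another connected diagram, and under joining two legs. It is graded by the numbers of loops and legs.

\begin{theorem}\label{symbols}
For $n\ge2$ a linear function on $\PP_n$ is the primitive symbol of a shared invariant of degree at most $n$ if and only if it vanishes on $I\cap\PP_n$.
\end{theorem}

\begin{proof}
For a diagram $A$ on two strings let $A^*$ be the result of reversing both strings, with a factor $-1$ for each leg. If $R$ is a diagram with $j$ legs, coloured $x$ and $y$, then $\chi(R)^*=(-1)^j\chi(R)$.

Suppose that $v$ is shared, with weight system $w$ in degree $n$. Let $E$ be a chord diagram, and let $S$ be a set of further points on its circle, each coloured $x$ or $y$. For a diagram $A$ of degree $n-\deg E$ on two strings $x,y$, let $E_S(A)$ be the sum of all ways of moving each leg of $A$ to a point of $S$ with the colour of its string, keeping the order of the legs which go to one point.

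Realise $E$ by a singular knot, and arrange that short arcs at the points of $S$ run upwards through a ball in two parallel bunches, one for each colour. When $A$ is a chord diagram, realise it by a singular framed string link $F$ and replace the bunches by the parallel of $F$. On resolving all double points we get a combination of knots on which $v$ has the value $w(E_S(A))$. With $F^*$ in place of $F$ the value is $w(E_S(A^*))$. Corresponding knots in the two combinations are genus $2$ mutants, so the values agree. By linearity $w(E_S(\chi(R)))=0$ for every odd diagram $R$ of the right degree. Inclusion and exclusion over the subsets of $S$ shows that $w$ also vanishes on the sum of all attachments of $R$ with exactly one leg at each point of $S$.

Now take $\langle R,C\rangle\in\PP_n$. Suppose first that every component of $C$ has a hair, and attach the hairs to the circle. The STU relation turns $C$ into a combination of chord diagrams with the $x$-legs and $y$-legs attached directly to the circle. Hence $w(\chi\langle R,C\rangle)=0$.

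The general case reduces to this one. If every hairless component of $C$ has an even number of legs, absorb these components into $R$, which remains odd. Otherwise some hairless component $C_0$ is itself an odd diagram. Its legs of each colour are symmetrised in $\langle R,C\rangle$, and the rest of the diagram is connected and carries the hairs. So we may use $C_0$ in place of $R$.

For the converse, compute the Kontsevich integral $Z$ with an even associator. It then commutes with taking parallels, reversing strings, and rotating a tangle about the horizontal axis \cite{LMparallel}. In particular $Z(F^*)=Z(F)^*$. So $\chi^{-1}(Z(F)-Z(F^*))$ consists of diagrams with an odd number of legs, and each of them has an odd component. It follows that $Z(K)-Z(K')$ is a combination of diagrams on the circle which contain an odd diagram, with its legs of each colour symmetrised. The map $\chi^{-1}$ acts by attaching trees at the places where a diagram meets the circle \cite{BN}, and so leaves this subdiagram intact. Thus the connected part of $\chi^{-1}(Z(K)-Z(K'))$ lies in $I$. If $w$ vanishes on $I\cap\PP_n$, then applying $w$ to the connected part of $\chi^{-1}Z(K)$ in degree $n$ gives a shared invariant with primitive symbol $w$.
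\end{proof}

\subsection{The coloured Jones polynomials at $q=\pm1$}

Let $J_m(K;q)\in\mathbf{Z}[q^{\pm1}]$ be the Jones polynomial coloured by the $m$-dimensional module, with the value $1$ on the unknot. It is shared, and multiplicative under connected sum. The \emph{Jones coefficients} of order $n$ are the coefficients of $h^n$ in
\[\log J_m(K;e^h)\quad\mbox{and}\quad\log J_m(K;-e^h),\qquad m\mbox{ odd},\]
and the \emph{Jones algebra} is the algebra which they generate. Even $m$ would add nothing at $q=1$, since the coefficients there are polynomial in $m$.

Let $\g$ be $sl(2)$ or the Lie superalgebra $osp(1|2)$, with a non-degenerate invariant form. A diagram $D$ with numbered legs defines an invariant multilinear form $W_\g(D)$ on $\g$ \cite{BN,Vaintrob}. In both cases the invariant polynomials on $\g$ are generated by $(x,x)$; see \cite{Sergeev} for $osp(1|2)$. So for $D\in B^l_k$ we can write
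\[W_\g(D)=w_\g(D)\,(x,x)^{k/2},\]
with $w_\g(D)=0$ when $k$ is odd. The Laplacian $\Delta$ on $\g$ satisfies
\begin{equation}\label{laplace}
\Delta(x,x)^j=2j(2j-2+\sdim\g)(x,x)^{j-1},
\end{equation}
and the coefficient is non-zero for $j\ge1$, as the superdimension is $3$ or $1$.

Write $tD$ for the result of inserting a \emph{bubble}, that is a cycle of length $2$, in an edge of a connected diagram $D$. It does not depend on the edge chosen \cite{Vogel}. Both Killing forms are non-degenerate, so $t$ multiplies each $W_\g$ by a non-zero constant.

The relation between $osp(1|2)$ and $so(3)$ under a change of sign of $q$ is known \cite{Blumen,Clark}. We derive the form that we need from the Kauffman polynomial.

\begin{theorem}\label{jones}
The Jones coefficients are additive shared Vassiliev invariants. For $n\ge2$ the primitive symbols of the elements of the Jones algebra of degree at most $n$ form the span of the restrictions of $w_{sl(2)}$ and $w_{osp(1|2)}$ to the separate summands $B^l_k$ of $\PP_n$. This span has dimension $1,1,2,3$ for $n=2,3,4,5$, and dimension $n-1$ for $n\ge6$.
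\end{theorem}

\begin{proof}
Let $\mathcal{D}(L;a,z)$ be the Dubrovnik form of the Kauffman polynomial, equal to $1$ on the empty link. At $a=q^2$, $z=q-q^{-1}$ it is the quantum invariant for the $3$-dimensional module of $sl(2)$ \cite{Turaev}. For the zero-framed $r$-parallel of $K$ we therefore have
\begin{equation}\label{parallel}
\mathcal{D}(K^{(r)};q^2,q-q^{-1})=\sum_{m\ \mathrm{odd},\ m\le2r+1}\mu_{r,m}\,[m]\,J_m(K;q),
\end{equation}
where the $\mu_{r,m}$ are integers, $\mu_{r,2r+1}=1$, and $[m]=q^{(m-1)/2}+\dots+q^{-(m-1)/2}$.

By \cite{LMkauffman} the series $\mathcal{D}(K^{(r)};e^{(N-1)h},e^h-e^{-h})$ is obtained from $Z(K)$ by the weight system of $so(N)$ on the $r$th tensor power of its defining module $V$. Each coefficient is polynomial in $N$, and at $N=-1$ the weight system is that of $osp(1|2)$, with $V$ of superdimension $-1$. Now $q=e^h$ in (\ref{parallel}) is the case $N=3$, and $q=-e^{-h}$ is the case $N=-1$.

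Hence the coefficient of $h^n$ in $[m]J_m(K;\pm e^h)$ is a linear function of the degree $n$ part of $Z(K)$. Since $[m]\ne0$ at $q=\pm1$ we have $J_m(K;\pm1)=1$, and the logarithms are defined. As $Z(K)$ is group-like, a Jones coefficient of order $n$ is again, up to a constant, a linear function of the degree $n$ part of $Z(K)$. It thus has degree at most $n$, and a combination of Jones coefficients of order $n$ vanishes if its primitive symbol does. So the primitive symbols in question are spanned by those of the coefficients of $h^n$ in (\ref{parallel}).

On $D\in B^l_{2j}$ such a symbol has the value $w_\g(D)\,\Delta^j(\psi^r)(0)$, where
\[\psi(x)=\operatorname{str}_V e^x=N+c\,(x,x)+\cdots,\qquad c\ne0.\]
By (\ref{laplace}), $N^{-r}\Delta^j(\psi^r)(0)$ is a polynomial in $r$ of degree exactly $j$. Varying $r$ separates the summands of $\PP_n$, and gives the stated span.

It remains to count. Let $k$ be even. The wheel spans $B^1_k$ and has non-zero $sl(2)$ weight, so multiplication by powers of $t$ shows that $w_{sl(2)}\ne0$ on $B^l_k$ for all $l\ge1$.

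For $k\ge6$ take the theta graph with $2$, $2$ and $k-4$ hairs on its edges, and evaluate it at an element $x$ of the Cartan subalgebra. This is a sum over assignments of weights to the three edges, with sum zero, in which each hair contributes the weight of its edge. For $sl(2)$ some edge has weight $0$, and the value is zero. For $osp(1|2)$ the permutations of $\pm(1,1,-2)$ contribute positive multiples of one non-zero number. So the two weights are independent on $B^2_k$ for $k\ge6$. Joining two hairs in all possible ways applies $\Delta$, so they are also independent on $B^3_4$ and $B^4_2$. Independence persists on multiplying by $t$.

For $n\ge6$ each even $k<n$ therefore contributes $2$, and $k=n$ contributes $1$ if $n$ is even. The total is $n-1$. For $n=2,3,4,5$ we obtain at least $1,1,2,3$, which are the dimensions of $\PP_n$ \cite{BN}.
\end{proof}

\section{Diagrams modulo odd subdiagrams}

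Our aim in this section is to show that $\PP_n/(I\cap\PP_n)$ has dimension at most $n-1$ for large $n$. We may work over $\C$.

\subsection{Hairs and flows}

A \emph{skeleton} $\Gamma$ is a connected diagram with numbered legs and no hairs. A \emph{flow} $\varphi$ on $\Gamma$ gives a \emph{label} $\varphi_e\in\C$ to each oriented edge $e$. The label changes sign with the orientation, and the three inward labels at a trivalent vertex have sum zero. The flows form a vector space $H(\Gamma)$, with coordinate functions $p_e$.

For a monomial $g$ in the $p_e$, define $g\Gamma$ by attaching a hair on the left of $e$ for each factor $p_e$, and extend linearly. By AS and IHX the result depends only on the polynomial function $g$ on $H(\Gamma)$. Two hairs at one vertex give zero, so for $l\ge2$ the space $B^l_k$ is spanned by elements $g\Gamma$, where $\Gamma$ has no legs.

Let $Y$ be the tree with three legs, oriented inwards, and put
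\[f=p_1p_2p_3(p_1-p_2)(p_2-p_3)(p_3-p_1).\]
Both $f$ and $Y$ are alternating, so $fY$ is symmetric in its three numbered legs. Colouring these $y$ and the six hairs $x$ shows that
\begin{equation}\label{basic}
fY\in I .
\end{equation}
This is the only generator of $I$ used in this section.

Single out one of the six hairs as a fourth leg. We get
\begin{equation}\label{polar}
f_1Y_1+f_2Y_2+f_3Y_3\in I,
\end{equation}
where $Y_i$ is $Y$ with the fourth leg attached to leg $i$ in the manner of a hair. Here $f_i$ is the divided difference of $f$ in its $i$th variable, between the values of that variable on the two sides of the new vertex. In particular $f_i=\partial f/\partial p_i$ when $p_4=0$, and $p_3$ divides $f_1$ and $f_2$. Relations (\ref{basic}) and (\ref{polar}) may be used inside any skeleton and multiplied by any polynomial. The three skeletons in (\ref{polar}), or in an IHX relation, have the same space of flows.

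Given a flow, we say that a trivalent vertex has
\begin{center}
\emph{type A} if its inward labels are $\mu,-\mu,0$,\qquad \emph{type B} if they are $\mu,\mu,-2\mu$,
\end{center}
for some $\mu\ne0$. These and $0,0,0$ are the only labels at which $f$ vanishes. An edge is \emph{charged} if its label is non-zero. An uncharged edge between two vertices of type A is a \emph{chord}.

\begin{lemma}\label{lines}
For each skeleton $\Gamma$ there is a finite set $\Phi(\Gamma)$ of lines through $0$ in $H(\Gamma)$ such that $g\Gamma\in I$ for every homogeneous $g$ of sufficiently large degree which vanishes on these lines.
\end{lemma}

\begin{proof}
Suppose first that $\Gamma$ is a tree, which we may assume has a trivalent vertex. The trees with the same numbered legs and any number of hairs, taken modulo $I$, form a graded module over the ring of polynomials on $H(\Gamma)$. Localise this module at a point $\varphi\ne0$. We claim that there $\Gamma$ is annihilated by the ideal of the line $\C\varphi$.

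If $f$ is non-zero on the labels at some vertex then $\Gamma=0$, by (\ref{basic}). At a vertex of type A or B just one linear factor of $f$ vanishes and the others are units, so this factor annihilates the tree. Put $s_e=p_e/\varphi_e$ for a charged edge $e$. We have shown that at such a vertex $p_e$ acts as zero if $e$ is uncharged, and that the $s_e$ for the charged edges all act equally.

Suppose that every vertex has type A, type B or labels $0,0,0$, and that the last case occurs. Since $\varphi\ne0$, some vertex with labels $0,0,0$ is adjacent to one of type A. These two vertices form the term $Y_3$ of (\ref{polar}), with labels $\mu,-\mu,0,0$ on the four legs. Here $f_3$ is a unit, while $p_3$ divides $f_1,f_2$ and annihilates the terms $Y_1,Y_2$. So again $\Gamma=0$.

We are left with trees whose vertices all have type A or B, and must compare the $s_e$ across a chord. Let $1,3$ be the other edges at one end of the chord and $2,4$ those at the other end, named so that their inward labels satisfy $\varphi_1+\varphi_2\ne0$. Apply IHX to the chord. In one of the two new trees the edges $1$ and $4$ meet at a vertex, and in the other they are joined by a charged edge. So $s_1-s_4$ annihilates both trees, and hence $\Gamma$. This proves the claim.

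The annihilator of $\Gamma$ is a homogeneous ideal, and by the claim it defines a finite reduced subscheme of projective space. In large degrees it is therefore the ideal of a finite set of lines.

In general, cut $\Gamma$ at some edges to give a tree $\Gamma_0$. Then $H(\Gamma)$ is a subspace of $H(\Gamma_0)$, and we let $\Phi(\Gamma)$ consist of the lines of $\Phi(\Gamma_0)$ which lie in it. A form of large degree on $H(\Gamma)$ which vanishes on $\Phi(\Gamma)$ extends to a form on $H(\Gamma_0)$ which vanishes on $\Phi(\Gamma_0)$. Rejoining the edges completes the proof.
\end{proof}

A \emph{labelled diagram} is a skeleton with a non-zero flow. Let $G$ be the space spanned by labelled diagrams, modulo AS, IHX and the following relations.
\begin{enumerate}
\item[(L1)] A labelled diagram is zero unless every trivalent vertex has type A or B.
\item[(L2)] If three labelled diagrams differ only in a part $Y_1$, $Y_2$, $Y_3$, with the fourth leg uncharged, then $\varphi_jY_i=\varphi_iY_j$.
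\end{enumerate}
Given a charged edge, we define $t$ on a labelled diagram by inserting a bubble there and summing over the extensions of the flow. The sum is finite, by (L1).

\begin{lemma}\label{expansion}
Bound the numbers of loops and numbered legs. For every sufficiently large $N$ there is a linear map $(\Gamma,\varphi)\mapsto[\Gamma,\varphi]_N$ from the corresponding part of $G$ to diagrams with $N$ hairs modulo $I$. It commutes with $t$, and for every form $g$ of degree $N$
\begin{equation}\label{sum}
g\Gamma\equiv\sum_\varphi g(\varphi)\,[\Gamma,\varphi]_N \pmod I,
\end{equation}
where $\varphi$ runs through one non-zero vector on each line of $H(\Gamma)$, and only finitely many terms are non-zero.
\end{lemma}

\begin{proof}
Put $[\Gamma,\varphi]_N=g\Gamma$, where $g$ has degree $N$, $g(\varphi)=1$, and $g$ vanishes on the lines of $\Phi(\Gamma)$ other than $\C\varphi$. By lemma \ref{lines} this is independent of $g$, it is zero unless $\C\varphi\in\Phi(\Gamma)$, and (\ref{sum}) holds.

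Consider one of the relations $\sum g_i\Gamma_i\in I$ given by AS, IHX, (\ref{basic}) or (\ref{polar}). Multiply it by a form of suitable degree which is $1$ at $\varphi$ and vanishes on all other lines of the sets $\Phi(\Gamma_i)$. This gives $\sum g_i(\varphi)[\Gamma_i,\varphi]_N=0$. Only finitely many skeletons and relations are involved, so all large $N$ will do.

Relation (L1) now follows from (\ref{basic}) and (\ref{polar}), since at $(\mu,-\mu,0)$ only the third partial derivative of $f$ is non-zero. At a vertex of type A, (L2) follows from (L1) and the IHX relation $Y_1+Y_2+Y_3=0$. At $(\mu,\mu,-2\mu)$ the gradient of $f$ is a non-zero multiple of $(1,-1,0)$, so $Y_1=Y_2$, and IHX gives (L2). At any other vertex all three terms vanish.

Finally let $\Gamma'$ be $\Gamma$ with a bubble. In defining $[\Gamma,\varphi]_N$, choose $g$ to vanish also on the images in $H(\Gamma)$ of the lines of $\Phi(\Gamma')$, other than $\C\varphi$. Then (\ref{sum}) for $g\Gamma'$ shows that the map commutes with $t$.
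\end{proof}

\subsection{Labelled diagrams}

Fix labels $\pi=(\pi_1,\pi_2,\dots)$ for the legs, with $\pi_1=\lambda\ne0$. Let $G_\pi$ be the part of $G$ with these labels and $G^l_\pi$ its part with $l$ loops, and let $t$ act on leg $1$. We use three \emph{models}, each consisting of an algebra $\g$ and an element $x$ of its Cartan subalgebra.
\[
\begin{array}{c|c|c|c}
&\g&\mbox{even eigenvalues of }\ad x&\mbox{odd eigenvalues}\\ \hline
M_0&sl(2)&0,\ \pm\lambda&\mbox{none}\\
M_1&osp(1|2)&0,\ \pm2\lambda&\pm\lambda\\
M_2&osp(1|2)&0,\ \pm\lambda&\pm\lambda/2
\end{array}
\]
The \emph{value} of a labelled diagram in a model is the contraction which defines $W_\g$, with each edge restricted to the eigenspace $\g_\mu$ given by its label. This respects (L1), and it respects (L2) because $\g_0=\C x$.

\begin{theorem}\label{labelled}
{\rm(a)} $G^l_\pi=tG^{l-1}_\pi$ for $l\ge2$.

{\rm(b)} An element of $G^l_\pi$ with value zero in all three models is annihilated by a power of $t$.
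\end{theorem}

\begin{proof}
By (L1) we need only consider diagrams with vertices of types A and B. A \emph{$\mu$-line} is a charged edge, oriented so that its label is $\mu$.

\smallskip\noindent\emph{Sliding.}
At a vertex of type A an uncharged edge is attached to a $\mu$-line. We attach it in the manner of a hair and include a factor $1/\mu$. The result is independent of the orientation of the line, and we call it a \emph{spot}. By (L2) a spot can be moved between any two charged edges at a vertex. It can also be moved from one end of a chord to the other, by the use of IHX in the proof of lemma \ref{lines}. So a spot can be slid along any path to any other charged edge.

Let $\eta$ be the operation of adding a chord with a spot at each end. For $\nu\ne0$ let $c_\nu=c_{-\nu}$ be the operation of adding a circle labelled $\nu$, joined to the diagram by such a chord. These operations do not depend on where the spots are placed. They commute, and each adds one loop. In a model $\eta$ acts as $1/(x,x)$ and $c_\nu$ acts as $\eta\sdim\g_\nu$.

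\smallskip\noindent\emph{A normal form.}
Two adjacent vertices of type B have one of the first three sets of outer labels below. With (L1), the IHX relation reads as follows.
\begin{enumerate}
\item[(i)] Labels $\mu,\mu,-\mu,-\mu$. The pair is a sum of two terms, with signs. Each is a chord between two $\mu$-lines, and the ends are connected in the two possible ways.
\item[(ii)] Labels $\mu,-\mu,2\mu,-2\mu$. Up to sign, the pair equals a chord between a $\mu$-line and a $2\mu$-line.
\item[(iii)] Labels $\mu,\mu,2\mu,-4\mu$. The pair is zero.
\item[(iv)] A chord between a $\mu$-line and a $\nu$-line is zero unless $\pm\nu/\mu$ is $\frac12$, $1$ or $2$.
\end{enumerate}
In (i) and (ii) the chords do not yet carry the factors $1/\mu^2$ and $1/2\mu^2$ for their spots.

If a charged path joins two vertices of type B, we can slide the spots off it and remove the pair by (i)--(iii). A path through vertices of type A alone cannot return to the same vertex of type B, where no two labels are opposite. So we may suppose that the charged edges form circles, arcs, and \emph{tripods} with one vertex of type B. Choose a spanning tree among the chords between these pieces. Slide to leg $1$ the uncharged legs, both ends of the remaining chords, and then the nearer end of each chord in the spanning tree.

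This shows that $G^l_\pi$ is spanned by monomials of degree $l$ in $\eta$ and the $c_\nu$, applied to \emph{standard trees}. A standard tree consists of arcs and tripods joining the charged legs, with one chord from leg $1$ to each other piece, and with the uncharged legs attached to leg $1$.

\smallskip\noindent\emph{Relations among the operations.}
Let $\beta_\mu$ be the bubble on a $\mu$-line whose edges are labelled $2\mu$ and $-\mu$. Applying (i) to its first edge gives $\beta_\mu=\mu^2(\pm c_\mu\pm\eta)$, and applying (ii) to its second edge gives $\beta_\mu=\pm2\mu^2c_{2\mu}$. The relative signs are fixed by evaluation in $M_0$ and $M_1$, with $\mu$ in place of $\lambda$. Together with (iv) we find that on any diagram containing a $\mu$-line
\begin{equation}\label{circles}
c_\mu+2c_{2\mu}=\eta,\qquad c_\nu=0\ \mbox{ unless }\pm\nu\in\{\mu/2,\mu,2\mu\}.
\end{equation}
The algebra of operations on $G_\pi$ is therefore generated by
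\[e_1=c_{2\lambda},\qquad e_2=-c_{\lambda/2},\qquad e_0=\eta-e_1-e_2 .\]
The image of $e_1$ has a $2\lambda$-line, and $c_{4\lambda}=0$ on $G_\pi$, so (\ref{circles}) gives $e_1^2=\eta e_1$ and $e_2e_1=0$. The image of $e_2$ has a $\lambda/2$-line, and on it $c_\lambda=\eta-2e_1=\eta$, so (\ref{circles}) gives $e_2^2=\eta e_2$. Hence
\[e_i^2=\eta e_i,\qquad e_ie_j=0\quad(i\ne j).\]
In the model $M_i$ the operation $e_i$ acts as $\eta$, and the other two act as zero.

A bubble on leg $1$ has five admissible labellings. Two give multiples of $\eta$, two give $\pm\beta_\lambda$, and the one with both edges labelled $\lambda/2$ gives a multiple of $c_{\lambda/2}$, by (ii). Thus $t=\gamma_0e_0+\gamma_1e_1+\gamma_2e_2$, and each $\gamma_i\ne0$ because $t$ is non-zero in $M_i$. Then $e_i^2=\gamma_i^{-1}te_i$, and (a) follows.

\smallskip\noindent\emph{Reconnecting lines.}
For (b), invert $\eta$. Then $G_\pi$ splits into three summands $G_i$, the images of the idempotents $e_i/\eta$. On $G_i$ we have $c_\nu=\eta\sdim\g_\nu$, computed in $M_i$. By (\ref{circles}) a diagram is zero in $G_i$ if it has a label which is not an eigenvalue in $M_i$.

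We claim that in $G_i$, if two $\mu$-lines are joined by a chord, then reconnecting them the other way changes the diagram only by a sign. If $2\mu$ is not an eigenvalue this follows from (i).

Otherwise we may suppose that $\mu$ is an odd eigenvalue of $osp(1|2)$. Let $X_3$ be the tree with three incoming $\mu$-lines, in which lines $1$ and $2$ merge into a $2\mu$-line, and this is joined to line $3$ by a chord with two spots. Define $X_1$ and $X_2$ by cyclic permutation of the inputs. Use (ii) to replace the chord in $X_3$ by two vertices of type B, and then apply (i) to the internal $2\mu$-line. After sliding we get $X_3=\frac12(\pm X_1\pm X_2)$. The three trees have the same non-zero value in $osp(1|2)$, so both signs are positive. This equation and its cyclic permutations give $X_1=X_2=X_3$. As $X_3$ is alternating in inputs $1$ and $2$, it is alternating in all three.

Now let $D$ have two $\mu$-lines joined by a chord, and let $D'$ be the reconnected diagram. Insert $\beta_\mu$ in the first line, and slide the end of the chord onto its edge labelled $2\mu$. This produces a copy of $X_3$, two of whose inputs are the given lines. So $c_{2\mu}(D+D')=0$. Since $c_{2\mu}=\eta$ is invertible, the claim follows.

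\smallskip\noindent\emph{The dimension of $G_i$.}
Any two lines can be joined by a chord at the cost of a factor $\eta$. Tripods occur only in $G_1$ and $G_2$, and are of two kinds, with labels $\pm(\mu,\mu,-2\mu)$. If a standard tree has both kinds, reconnect their $2\mu$-lines so that the two vertices become adjacent, and remove them by (i). We may therefore suppose that only one kind occurs. The kind and the number of tripods are then determined by the numbers of legs labelled $2\mu$ and $-2\mu$.

Any two such trees differ, up to sign and sliding, by a permutation of legs with equal labels. By the claim they agree up to sign in $G_i$. So each graded part of $G_i$ is zero or is spanned by a power of $\eta$ times one standard tree whose labels are eigenvalues in $M_i$. The value of this tree in $M_i$ is a product of non-zero structure constants. Thus evaluation in $M_i$ is injective on each graded part of $G_i$, and it is zero on the other two summands.

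An element $r$ as in (b) therefore satisfies $\eta^jr=0$ for some $j$. Since $t^{j+1}=\eta^j\sum\gamma_i^{j+1}e_i$, we have $t^{j+1}r=0$.
\end{proof}

\subsection{Removing the hairs}

Zel'manov \cite{Zelmanov} proved that a Lie algebra over a field of characteristic $0$ which satisfies an identity $(\ad w)^N=0$ is nilpotent, whatever its number of generators. We use this to pass from relations with many hairs to relations in any large diagram.

\begin{lemma}\label{engel}
Let $I'$ be an ideal, and let $r$ be a combination of skeletons with $p_1^Nr\in I'$ for some $N$. There is an $M$ such that attaching any rooted tree with at least $M$ trivalent vertices to leg $1$ of $r$ gives an element of $I'$.
\end{lemma}

\begin{proof}
Let $L$ be the free Lie algebra on countably many colours, and let $U$ be its enveloping algebra. A product $w_1\cdots w_j$ of Lie monomials defines a path with $j$ rooted trees attached along it. Let $\mathcal{K}$ be the set of $u\in U$ whose attachment to leg $1$ of $r$ gives an element of $I'$.

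This set is closed under extending the path at its free end. It is also closed under extending it next to $r$, since by IHX a branch there can be pushed through $r$ onto its other legs. So $\mathcal{K}$ is a two-sided ideal of $U$. It contains $w^N$ for every $w\in L$, as we see by gluing $w$ to all the hairs of $p_1^Nr$.

Put $\bar U=U/\mathcal{K}$, and let $\bar L$ be the image of $L$ in it. Form the semidirect product of $\bar L$ with $\bar U$, where $\bar U$ is an abelian ideal on which $\bar L$ acts by left multiplication. In this Lie algebra
\[(\ad(w,b))^m(w',b')=\Big((\ad w)^mw',\ \ w^mb'-\sum_{i+j=m-1}w^i\big((\ad w)^jw'\big)b\Big).\]
This vanishes for $m=3N$, because $w^N=0$ and hence $(\ad w)^{2N-1}=0$. By Zel'manov's theorem the semidirect product is nilpotent. Bracketing repeatedly with $(0,1)$ shows that for some $M$ all products of $M$ elements of $L$ lie in $\mathcal{K}$.

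By IHX, a rooted tree with $j$ trivalent vertices is a combination of paths with $j$ legs attached along them. The lemma follows.
\end{proof}

\begin{theorem}\label{torsion}
Let $r\in B^l_k$. If $w_{sl(2)}(r)=w_{osp(1|2)}(r)=0$ then $t^jr\in I$ for some $j$.
\end{theorem}

\begin{proof}
Regard $r$ as a symmetric combination $\sum a_\Gamma\Gamma$ of skeletons with $k$ numbered legs, so that we are free to add new hairs. For leg labels $\pi$ with $\pi_1\ne0$, let $r_\pi\in G^l_\pi$ be the sum of $a_\Gamma(\Gamma,\varphi)$ over all $\Gamma$ and all flows $\varphi$ extending $\pi$. By (L1) and (iv) only finitely many lines of flows give non-zero labelled diagrams. So these sums are finite, and up to scale only finitely many $\pi$ occur.

The value of $r_\pi$ in a model is the restriction of $W_\g(r)$ to a product of eigenspaces, which is zero. By theorem \ref{labelled}(b) there is a $j$ with $t^jr_\pi=0$ for all $\pi$. For large $N$ lemma \ref{expansion} gives
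\[p_1^Nt^jr\equiv\sum_\pi\pi_1^N\,[t^jr_\pi]_N=0\pmod I .\]
A chain of $M$ bubbles on leg $1$ is obtained from a tree with $2M$ trivalent vertices by joining legs. So $t^{j+M}r\in I$ for large $M$, by lemma \ref{engel}.
\end{proof}

\subsection{Large diagrams}

To apply theorem \ref{labelled}(a) to diagrams with arbitrarily many loops we need to find small subdiagrams with two loops.

\begin{lemma}\label{girth}
Modulo $I$, a connected diagram with at least two loops is a combination of diagrams which contain a cycle of length at most $6$.
\end{lemma}

\begin{proof}
With $L$ and $U$ as above, the elements of $U$ whose paths lie in $I$ form a two-sided ideal. Filter $U$ by the number of factors from $L$, so that the associated graded algebra is the symmetric algebra $S(L)$, and let $\mathfrak{a}\subset S(L)$ be the associated graded ideal.

On putting $p_2=-p_1-p_3$ we find that $f=-2p_1^5p_3$ plus terms of lower degree in $p_1$. Read $fY$ as a path from leg $1$ to leg $2$. Relation (\ref{basic}) then shows that $x^5[x,y]\in\mathfrak{a}$ for all $x,y\in L$. In terms of the Poisson bracket on $S(L)$, both $\{x^6,y\}$ and $\{x^7,y\}$ lie in $\mathfrak{a}$. By polarisation so does
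\[\{x_1\cdots x_7,y\}-\{x_1\cdots x_6,y\}\,x_7=x_1\cdots x_6\,[x_7,y].\]
Thus a path through $7$ vertices, with a side edge leading to a further trivalent vertex, is a combination of paths through at most $6$ vertices, modulo $I$.

Take a shortest cycle in the diagram, and suppose that it has length at least $7$. No other edge joins two of its vertices. As the diagram has a second loop, some side edge leads to a trivalent vertex off the cycle. Applying the relation to $7$ consecutive vertices which include this edge gives diagrams with shorter cycles. The result follows by induction.
\end{proof}

Write $Q^l_k=B^l_k/(I\cap B^l_k)$.

\begin{theorem}\label{onto}
There is an $n_1$ such that $Q^l_k=tQ^{l-1}_k$ whenever $l\ge3$ and $l+k\ge n_1$.
\end{theorem}

\begin{proof}
Fix $l$ with $3\le l\le7$. For large $k$ the space $Q^l_k$ is spanned by the elements $[\Gamma,\varphi]_k$, where $\Gamma$ has $l$ loops and no legs. A charged edge of $\Gamma$ is non-separating. Cutting it gives a labelled diagram with two charged legs and $l-1\ge2$ loops, which is a multiple of $t$ by theorem \ref{labelled}(a). Rejoin the legs and apply lemma \ref{expansion}. This proves the result for these $l$.

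Now let $l\ge8$. By lemma \ref{girth} we may suppose that the diagram has a cycle $C_1$ of length at most $6$. If the pieces of its complement have $l_i$ loops and are attached by $j_i$ edges then
\[l=1+\sum_i(l_i+j_i-1),\qquad \sum_i j_i\le6 .\]
So some $l_i\ge2$. Applying lemma \ref{girth} to this piece, we may suppose that there is a second cycle $C_2$ of length at most $6$, disjoint from $C_1$. Take a shortest path from $C_1$ to $C_2$. If it has an interior vertex, use IHX to push its first side edge through $C_1$ onto the other edges leaving $C_1$. This shortens the path.

We are thus reduced to diagrams which contain one of finitely many skeletons $S$, each made of two short cycles joined by an edge, with all their other edges cut to form legs.

Let $I'$ be the ideal spanned by $I$ and all multiples of $t$. For each leg $i$ of $S$, lemma \ref{expansion} and theorem \ref{labelled}(a) show that $p_i^NS\in I'$ for large $N$. Choose one $M$ which serves in lemma \ref{engel} for all legs of all the skeletons $S$. Given a connected diagram containing $S$, cut edges outside $S$ until what remains is $S$ with a rooted tree on each leg. If the degree is large enough then one of these trees has at least $M$ trivalent vertices, and so the diagram lies in $I'$.
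\end{proof}

\begin{theorem}\label{bound}
For all sufficiently large $n$ the space $\PP_n/(I\cap\PP_n)$ has dimension at most $n-1$.
\end{theorem}

\begin{proof}
Trees with more than two hairs vanish. The space $B^1_k$ is spanned by the wheel, which is zero for odd $k$. So it is enough to show that for $l\ge2$ and $l+k$ large
\begin{equation}\label{two}
\dim Q^l_k\le2\ \mbox{ for even }k,\qquad Q^l_k=0\ \mbox{ for odd }k.
\end{equation}

By IHX, $B^2_k$ is spanned by the elements $g\Theta$, where $\Theta$ is the theta graph. Its flows satisfy $p_1+p_2+p_3=0$, and its symmetries allow us to take $g$ symmetric and even. Then $g$ is a polynomial in $\sigma_2$ and $\sigma_3^2$, where the $\sigma_i$ are the elementary symmetric functions. By (\ref{basic}) we may work modulo
\[f^2=-\sigma_3^2\,(4\sigma_2^3+27\sigma_3^2),\]
which leaves only the monomials $\sigma_2^j$ and $\sigma_2^j\sigma_3^2$. So (\ref{two}) holds for $l=2$ and all $k$. By theorem \ref{onto} it holds for all $l\ge2$ when $k\ge n_1$.

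Fix one of the finitely many $k<n_1$. For large $l$ the maps $t:Q^l_k\to Q^{l+1}_k$ are surjections of finite-dimensional spaces, so from some point on they are isomorphisms. Beyond that point theorem \ref{torsion} shows that the common kernel of the two weights on $B^l_k$ lies in $I$. This gives (\ref{two}).
\end{proof}

\section{The Vassiliev invariants of genus $2$ mutants}

\subsection{Large degrees}

\begin{theorem}\label{main}
There are finitely many additive shared Vassiliev invariants $v_1,\dots,v_s$ such that the algebra of all rational Vassiliev invariants shared by genus $2$ mutants is the polynomial algebra in $v_1,\dots,v_s$ over the Jones algebra. In each sufficiently large degree $n$ it has exactly $n-1$ polynomial generators.
\end{theorem}

\begin{proof}
By theorems \ref{additive} and \ref{symbols}, the additive shared invariants of degree at most $n$, modulo those of lower degree, form the dual of $\PP_n/(I\cap\PP_n)$. By theorem \ref{bound} there is an $n_0\ge6$ such that this has dimension at most $n-1$ for $n\ge n_0$. By theorem \ref{jones} the Jones coefficients already span a subspace of dimension $n-1$.

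Induction on the degree now shows that every additive shared invariant is a linear combination of Jones coefficients and of additive shared invariants of degree less than $n_0$. So the Jones coefficients span a subspace of finite codimension. Take $v_1,\dots,v_s$ to be a basis of a complement, and apply theorem \ref{additive}.
\end{proof}

Write $rK$ for the connected sum of $r$ copies of $K$.

\begin{theorem}\label{converse}
Suppose that two knots $K_1$ and $K_2$ have the same coloured Jones polynomials and the same values of $v_1,\dots,v_s$. Then for every $n$ there are an integer $r\ge1$ and knots $L_1,L_2$, related by a sequence of genus $2$ mutations, such that $rK_1\#L_1$ and $rK_2\#L_2$ have the same rational Vassiliev invariants of degree at most $n$.
\end{theorem}

\begin{proof}
By theorem \ref{main} all shared Vassiliev invariants agree on $K_1$ and $K_2$. In the notation of the proof of theorem \ref{additive}, this gives $z(K_1)-z(K_2)\in D_n$. Clear denominators, and interchange the members of a mutant pair where its coefficient is negative. We get $r(z(K_1)-z(K_2))=\sum_i(z(A_i')-z(A_i))$ for finitely many pairs of genus $2$ mutants $A_i,A_i'$. Let $L_1$ and $L_2$ be the connected sums of the $A_i$ and of the $A_i'$ respectively.
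\end{proof}

\subsection{Small degrees}

The spaces $\PP_n$ have dimensions $1,1,2,3,5,8$ for $n=2,\dots,7$, and the summands $B^6_2$, $B^4_4$, $B^2_6$ of $\PP_7$ have dimensions $3,3,2$ \cite{BN,CDM}.

\begin{theorem}\label{small}
Every rational Vassiliev invariant of degree at most $6$ lies in the Jones algebra, and so is shared. The space $I\cap\PP_7$ has dimension $1$. Hence the shared algebra has $7$ generators of degree $7$, while the Jones algebra has $6$.
\end{theorem}

\begin{proof}
For $n\le6$ the dimensions in theorem \ref{jones} are those of $\PP_n$, which proves the first statement.

We next show that $I\cap B^6_2=0$. We use three results of Vogel \cite{Vogel} on connected diagrams. Those with one leg vanish, those with three numbered legs are alternating, and joining the legs is injective on those with two legs.

An odd diagram has an odd number of trivalent vertices. If this number is at most $5$, and there are more than three legs, then the diagram is a tree with $5$ or $7$ legs, or has one loop and $5$ legs. In the last case it is a combination of wheels, which vanish because every two-colouring of a pentagon has an axis of symmetry. Two-coloured trees with $j$ legs span a space of dimension $2d_{j-1}-d_j$, where $d_j$ is the dimension of the degree $j$ part of the free Lie algebra on two generators \cite{HM}. As $d_4,\dots,d_7$ are $3,6,9,18$, this is zero for $j=5,7$. Odd diagrams with one or three legs vanish by Vogel's results. So a non-zero odd diagram has at least $7$ trivalent vertices.

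If $\langle R,C\rangle$ has no legs then some component of $C$ is also odd. So this element is zero unless it has at least $14$ trivalent vertices. The diagrams in $B^6_2$ have $12$, and joining their two hairs shows that $I\cap B^6_2=0$.

The two weights are independent on $B^4_4$ and on $B^2_6$, and by theorems \ref{symbols} and \ref{jones} they vanish on $I$. So $\PP_7/(I\cap\PP_7)$ has dimension at least $3+2+2=7$. It does not have dimension $8$, because the examples in \cite{MR} differ in an invariant of degree $7$.
\end{proof}

\begin{remark}
Theorem \ref{small} shows that up to a scalar there is only one way in which genus $2$ mutants can differ in degree $7$. In particular, in the notation of \cite{MR}, the difference of their Homfly polynomials is always a multiple of
\[N(N^2-1)(N^2-4)(N^2-9)\,h^7\]
modulo $h^8$. This accounts for the appearance of the same polynomial in the $55$-crossing and $72$-crossing examples there.
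\end{remark}

\subsection{Further questions}

We have not computed the degree $n_0$ beyond which only Jones coefficients occur, and any bound obtained from Zel'manov's theorem would be very large. Theorem \ref{symbols} reduces the question in each degree to a finite calculation, and it would be good to know the full list $v_1,\dots,v_s$.

Our results do not decide whether knots with the same coloured Jones polynomials must be related by genus $2$ mutations. They show that if any rational Vassiliev invariant obstructs this, then one of $v_1,\dots,v_s$ does. The extra invariant of degree $7$ is the first candidate.

\end{document}
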